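\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{situation}[theorem]{Situation}
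\numberwithin{equation}{section}

\begin{document}
\title[Sheaves on rationally connected threefolds]{Stable smoothness and irreducibility for sheaves on rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a rationally connected threefold the obstruction space of any semistable vector bundle can be removed by elementary modifications along disjoint very free rational curves. Moreover, any bounded family of semistable bundles with the same rank and determinant is carried in this way into the smooth locus of a single irreducible component of the stack of sheaves. In rank at least three, the general point of this component is again a vector bundle.
\end{abstract}
\maketitle

The Atiyah class equips the stack of coherent sheaves on a smooth projective variety with an obstruction theory, whose obstruction space at a sheaf $E$ is $\Ext^2(E,E)$ \cite[\S 1.4]{Kuh}. Such a theory is needed because the stack can be non-reduced and can have many components of excess dimension. One would like to know how much of this behaviour is permanent.

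On a surface it disappears under stabilization. Replacing a bundle by the kernel of a general surjection onto many points kills the traceless obstructions, and makes any two bundles with the same rank and determinant deformation equivalent. Stabilization of this kind is central to the work of Artamkin \cite{Art} and Taubes \cite{Tau}, and to the irreducibility theorems of Gieseker--Li \cite{GL} and O'Grady \cite{OG}; see \cite[Chapter 9]{HL}. On a threefold, moduli spaces do not become simpler as the Chern classes grow. Already for rank two bundles on $\PP^3$ the number of components is unbounded \cite{Ein}.

We prove that both stabilization statements nevertheless hold on every rationally connected threefold, in every rank $r\geq 2$, if points are replaced by very free rational curves (Theorem \ref{thm:main}). No assumption is made on the singularities or the dimension of the moduli space we start from.

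\paragraph{Relation to existing work.}
Elementary modifications along rational curves are a standard way to construct instanton bundles on Fano threefolds and to describe the boundary of their moduli spaces, see \cite{Fae}, \cite{JMT} and \cite{CF}. Those constructions propagate unobstructedness from one bundle to the next, whereas we have to create it. An analogue of our theorem for curves is due to Koll\'ar and Tian \cite{KT}. We use the smoothing of combs from \cite{KMM} and \cite{GHS}, Koll\'ar's device of attaching a Galois orbit of curves \cite{Kol99}, and the Grauert--M\"ulich argument \cite[\S 3.1]{HL}. We also use the method by which Tian and Zong, following a suggestion of Koll\'ar, degenerate a curve into rational curves \cite{TZ}.

\paragraph{Notations and Conventions.}
We work over $\mathbb{C}$. Throughout, $X$ is a smooth projective rationally connected threefold, so $H^i(X,\OO_X)=0$ for $i>0$. We write $K$ for its canonical bundle and for any pullback of it. The stack of torsion-free sheaves on $X$ is denoted $\MM$. We call $G\in\MM$ \emph{unobstructed} if $\Ext^2(G,G)=0$. Such a $G$ is a smooth point of $\MM$, so it lies on a unique irreducible component.

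The \emph{degrees} of a vector bundle on $\PP^1$ are the degrees of its line bundle summands. A map $g:\PP^1\to X$ is \emph{free} (resp.\ \emph{very free}) if the degrees of $g^*T_X$ are $\geq0$ (resp.\ $\geq1$). We use the following facts from \cite[II.3, II.7, IV.3]{Kol96}. Any two points of $X$ lie on a very free curve. A general deformation of a very free curve is embedded and avoids a given subset of codimension two. A nodal tree of free curves is a smooth point of the stack of maps, and can be smoothed keeping the image of one point fixed.

\section{Statements of results}

\subsection{Modifications along rational curves}
Let $E$ be a vector bundle on $X$. A \emph{free modification} of $E$ is the kernel $G$ of a surjection
\[E\to L_1\oplus\dots\oplus L_m,\]
where the $L_j$ are line bundles on pairwise disjoint, smooth, very free rational curves $C_j\subset X$. It has the same rank and determinant as $E$, and $G^{\vee\vee}=E$.

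Fix the numerical class $\gamma$ of a very free rational curve on $X$. The bundle $E$ is \emph{$\gamma$-semistable} if no nonzero subsheaf has larger slope $c_1\cdot\gamma/\operatorname{rk}$; see \cite{GKP}. If $X$ has Picard rank one, this is ordinary slope semistability.

\subsection{Stable smoothness and irreducibility}

\begin{theorem}\label{thm:main}
Let $(E_s)_{s\in S}$ be a family of $\gamma$-semistable vector bundles on $X$, parametrized by a scheme $S$ of finite type. Assume that they all have the same rank $r\geq2$ and the same determinant. Then there is an irreducible component $\mathcal{N}$ of $\MM$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every closed point $s\in S$, the bundle $E_s$ has a free modification $G_s\in\mathcal{N}$ with
\[\Ext^2(G_s,G_s)=\Ext^3(G_s,G_s)=0.\]
\item The general point of $\mathcal{N}$ is a vector bundle if $r\geq3$, and a reflexive sheaf if $r=2$.
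\end{enumerate}
\end{theorem}

The scheme $S$ need not be connected, and $c_2(E_s)$ and $c_3(E_s)$ may vary. By (i), the stack $\MM$ is smooth of the expected dimension at each $G_s$, and the obstruction theory given by the Atiyah class is an isomorphism there.

Slope stable bundles with given Chern classes form a bounded family, and a free modification of a slope stable bundle is slope stable. This gives:

\begin{corollary}
Let $X$ be a smooth Fano threefold of Picard rank one. Let $M$ be the moduli space of slope stable vector bundles on $X$ with given Chern classes and rank $r\geq2$. Then there is a smooth irreducible open subscheme $N$ of a moduli space of slope stable sheaves on $X$, of the expected dimension, such that every bundle in $M$ is the double dual of a point of $N$.
\end{corollary}

\begin{remark}
The theorem is a statement about stabilization. It does not say that any moduli space with fixed Chern classes is irreducible, and the proof gives no effective bound on the curves. If curves of arbitrary genus are allowed and smoothness is not required, it is easy to put two bundles into one irreducible family (Construction \ref{con:steiner}). Most of the work goes into passing from there to smooth points and rational curves.
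\end{remark}

In \S\ref{sec:def} we show that restriction to suitable rational curves detects every obstruction. In \S\ref{sec:combs} we trade a modification along a curve of high genus for one along a rational curve. The theorem is proven in \S\ref{sec:comp}.

\section{Preliminaries}

\begin{situation}
From now on we fix a family as in Theorem \ref{thm:main}. Its closed fibres are called \emph{members}, and $\Lambda$ denotes their determinant. For a member $E$, let $\pi:P=\PP(E)\to X$ be the bundle of rank one quotients. Its relative tangent bundle is $T_\pi=\pi^*E^\vee(1)/\OO_P$, and $R\pi_*T_\pi$ is the bundle $\sEnd_0E$ of traceless endomorphisms.
\end{situation}

\subsection{Horizontal curves}
A projective nodal curve $\Gamma\subset P$, possibly disconnected, is \emph{horizontal} if $\pi|_\Gamma$ is a closed embedding. In that case $E\to\pi_*\OO_\Gamma(1)$ is surjective, and we denote the kernel by $E_\Gamma$. A flat family of horizontal curves gives a flat family of sheaves. We usually omit $\pi_*$ from the notation.

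Let $W=\pi(\Gamma)$. Locally, $E$ has a basis in which $e_0$ generates $\OO_\Gamma(1)$ and $e_1,\dots,e_{r-1}$ map to zero. Then
\begin{equation}\label{eq:local}
E_\Gamma=I_We_0\oplus\OO e_1\oplus\dots\oplus\OO e_{r-1},
\end{equation}
and the ideal of $\Gamma$ is generated by $I_W$ and the functions $e_i/e_0$ for $i\geq 1$. Hence the natural map $\pi^*E_\Gamma\to I_\Gamma(1)$ induces an isomorphism
\begin{equation}\label{eq:normal}
\sHom(E_\Gamma,\OO_\Gamma(1))\simeq N_{\Gamma/P}.
\end{equation}
Under it, restriction of homomorphisms from $E$ to $E_\Gamma$ becomes the composition $\pi^*E^\vee(1)|_\Gamma\to T_\pi|_\Gamma\to N_{\Gamma/P}$.

\subsection{Admissible rational curves}
We need rational curves in $P$ on which $T_P$ is positive while $T_\pi\otimes K$ is negative. For $g:\PP^1\to X$ and $d\in\mathbb{Z}$, put
\[\delta(g,d)=-\deg g^*K-rd+\deg g^*\Lambda.\]

\begin{definition}
Let $n\geq1$.
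\begin{enumerate}[label=(\roman*)]
\item The pair $(g,d)$ is \emph{$n$-positive for $E$} if $\delta(g,d)\geq n$ and all degrees of $g^*T_X$ and of $g^*E^\vee(d)$ are $\geq n$.
\item A \emph{type} is a pair $(R,d)$, where $R$ is a component of the smooth scheme of free maps $\PP^1\to X$. It is \emph{$n$-admissible} if for every member $E$ there is a $g\in R$ such that $(g,d)$ is $n$-positive for $E$. The general $g\in R$ then has this property.
\item A map $f:\PP^1\to\PP(E)$ is a \emph{lift} of the pair $(\pi f,\deg f^*\OO(1))$. It is \emph{$n$-positive} if this pair is $n$-positive for $E$. It is \emph{$n$-admissible} if in addition the type of the pair is $n$-admissible.
\end{enumerate}
\emph{Admissible} means $2$-admissible.
\end{definition}

These are open conditions. Replacing $d$ by $d-j$, for $0\leq j<n$, turns $n$-positive pairs into $(n-j)$-positive pairs, and similarly for types.

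\begin{lemma}\label{lem:num}
Let $(g,d)$ be $n$-positive for $E$.
\begin{enumerate}[label=(\roman*)]
\item It has a lift $f$ for which $f(0)$ is any given point over $g(0)$.
\item For any lift, the degrees of $f^*T_\pi$ and $f^*T_P$ are $\geq n$, and those of $f^*T_\pi\otimes K$ are $\leq-n$. If $g$ is an immersion, then the degrees of $N_g\otimes K$ and $N_f\otimes K$ are $\leq-n$.
\item Let $n\geq2$, and consider a general deformation of $f$ fixing $f(0)$. Its derivative at $0$ is general. Its projection to $X$ is an embedding which, away from $0$, avoids any given closed subset of dimension $\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A lift is given by a nowhere vanishing section of $g^*E^\vee(d)$. This bundle is ample of rank $\geq2$, which gives (i).

Its quotient $f^*T_\pi$ has degrees $\geq n$, and their sum is $-\deg g^*K-\delta(g,d)$. Likewise $N_g$ has two degrees, both $\geq n$, with sum $-\deg g^*K-2$. Since $N_f$ is an extension of $N_g$ by $f^*T_\pi$, we get (ii).

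The restriction of $f$ to a subscheme of length $\leq n+1$ can be deformed arbitrarily, by (ii). Now (iii) follows by counting dimensions, since $\dim X=3$.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $g_0:D\to X$ be a map from a connected nodal curve of genus zero, and fix $d_0\in\mathbb{Z}$ and $n\geq1$. Then the following holds for all large $m$. Attach free curves $g_1,\dots,g_m$ at distinct smooth points of $D$, choose integers $d_1,\dots,d_m$, and set $d=d_0+\dots+d_m$. Let $g$ be the general fibre of a one-parameter smoothing of the union.
\begin{enumerate}[label=(\roman*)]
\item If the pairs $(g_j,d_j)$, $j\geq1$, are $1$-positive for a member $E$, then $(g,d)$ is $n$-positive for $E$.
\item If $D=\PP^1$, the map $g_0$ is free, and the pairs $(g_j,d_j)$, $j\geq1$, have $1$-admissible types, then $(g,d)$ has $n$-admissible type.
\end{enumerate}
Moreover, a general smoothing of the union of two admissible curves in $P$ is admissible.
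\end{lemma}
\begin{proof}
Consider a vector bundle $V$ on the total space of the smoothing. If $V$ is nef on each component of the special fibre $D'$, then $H^1(D',V(-x))=0$ for a smooth point $x$, so $V$ is nef on the general fibre. After an \'etale base change, every multidegree on $D'$ is realized by a line bundle on the total space.

For (i), twist the pullback of $E^\vee$ by a line bundle of degree $d_j-1$ on the $j$-th attached curve and of total degree $d_0+m-n$ on $D$. For large $m$, the latter can be distributed so that the twist is nef on all components. Hence $g^*E^\vee(d-n)$ is nef. The same argument applies to $T_X$, and $\delta$ is additive. The bound on $m$ depends only on numerical data and on a lower bound for the degrees of $g_0^*T_X$ and $g_0^*E^\vee$. It can therefore be chosen independently of $E$.

For (ii), note that all components are free. So the space of such unions is smooth over the space of deformations of each $g_j$. Given $E$, we can thus deform the union slightly so that all $(g_j,d_j)$, $j\geq1$, become $1$-positive for $E$. This preserves the lower bounds for $g_0$, so (i) applies. The type of the smoothing is unchanged, because the union is a smooth point of the stack of maps.

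The last claim is proven in the same way, using the multidegree $(d_1-2,d_2)$ for $E^\vee$ and $(-2,0)$ for $T_X$.
\end{proof}

Semistability is used only in the next statement.

\begin{proposition}\label{prop:exist}
For every member $E$ and every $n$, each point of $\PP(E)$ lies on an $n$-admissible curve.
\end{proposition}
\begin{proof}
We first construct a $1$-admissible type. Let $F=\mathbb{C}(X)$ and let $x\in X(F)$ be the generic point. Over a Galois extension of $F$, whose degree $N$ we may take as large as we like, there is a very free curve of class $\gamma$ through $x$. Attach its $N$ conjugates to $\PP^1_F$ at the conjugates of a primitive element, map this $\PP^1_F$ to $x$, and mark the point $\infty$. This is a smooth $F$-point of the generic fibre of the evaluation map $\overline{M}_{0,1}(X,N\gamma)\to X$. The component of the generic fibre through it is therefore geometrically irreducible. Smoothing, we obtain an irreducible open subset $B$ of the space of embedded very free curves of class $N\gamma$, whose universal curve $e:\mathcal{C}\to X$ is smooth with geometrically irreducible generic fibre.

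Let $E$ be a member, and shrink $B$ so that the degrees $a_1\geq\dots\geq a_r$ of $E|_C$ are the same for all $C\in B$. Suppose that $a_j\geq a_{j+1}+2$ for some $j$. Let $\mathcal{F}\subset e^*E$ be the subbundle formed by the first $j$ summands. On $C$ we have
\[T_{\mathcal{C}/X}|_C=\Ker\big(H^0(N_{C/X})\otimes\OO_C\to N_{C/X}\big),\]
which is a sum of copies of $\OO(-1)$. So the second fundamental form $T_{\mathcal{C}/X}\otimes\mathcal{F}\to e^*E/\mathcal{F}$ vanishes, and $\mathcal{F}$ is constant on the general fibres of $e$. Thus it comes generically from a saturated subsheaf $E'\subset E$. A general $C$ avoids the locus where $E'$ is not a subbundle, so $E'|_C=\mathcal{F}|_C$. This contradicts $\gamma$-semistability.

Hence $a_1\leq\lfloor\mu\rfloor+r-1$, where $\mu=N(\Lambda\cdot\gamma)/r$. Put $d=\lfloor\mu\rfloor+r$. Then $E^\vee|_C(d)$ is ample, and $\delta\geq-N(K\cdot\gamma)-r^2$, which is positive for large $N$. As $d$ does not depend on $E$, we have found a $1$-admissible type.

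The curves of this type that are $1$-positive for $E$ cover an open subset of $X$. Given $p\in\PP(E)$, take a very free curve through $\pi(p)$ that meets this subset. Attach many such curves and smooth the union, keeping $\pi(p)$ fixed. Lemmas \ref{lem:trees} and \ref{lem:num}(i) finish the proof.
\end{proof}

\subsection{Families of modifications}
A \emph{word} $w$ is a finite unordered list of admissible types $(R_j,d_j)$. We write $ww'$ for the concatenation of two words. A \emph{$w$-modification} of $G\in\MM$ is the kernel of a surjection
\[G\to\bigoplus_jg_{j*}\OO(d_j).\]
Here we require that the $g_j\in R_j$ are embeddings with disjoint images, that $G$ is locally free along these images, and that $H^1(g_j^*G^\vee(d_j))=0$.

These data form an open substack of a vector bundle over an open substack of $\MM\times\prod R_j$. So if $\ZZ\subset\MM$ is closed and irreducible, then the closure $\ZZ w$ of the set of $w$-modifications of points of $\ZZ$ is irreducible or empty. For the same reason we can speak of the general $w$-modification of a sheaf.

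\begin{lemma}\label{lem:words}
Every $w'$-modification of a point of $\ZZ w$ lies in $\ZZ(ww')$.
\end{lemma}
\begin{proof}
The stack of data for $w'$-modifications is smooth over $\MM$. So it is enough to consider the points of a dense constructible subset of $\ZZ w$, namely the $w$-modifications of points of $\ZZ$. These are not locally free along the curves that define them. Their $w'$-modifications therefore use curves disjoint from those, and are $ww'$-modifications.
\end{proof}

\section{Deformation theoretic properties}\label{sec:def}

\subsection{The obstruction space of a modification}
Let $G$ be a subsheaf of a member $E$ such that $E/G$ is supported on a closed set $W$ of dimension $\leq1$. Put $U=X\setminus W$ and $P_U=\pi^{-1}(U)$. By Serre duality, the obstruction space of $G$ is dual to
\[Y(G):=\Ext^1(G,G\otimes K).\]
Restriction to $U$, followed by the map $\pi^*\sEnd E\to T_\pi$, gives
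\[\eta:Y(G)\to H^1(U,\sEnd E\otimes K)\to H^1(P_U,T_\pi\otimes K).\]

\begin{definition}
We call $G$ \emph{tame} if $\Hom(G,(E/G)\otimes K)=0$.
\end{definition}

Every member is tame. By \eqref{eq:normal}, the sheaf $E_\Gamma$ is tame if and only if $H^0(N_{\Gamma/P}\otimes K)=0$.

\begin{lemma}\label{lem:inj}
If $G$ is tame, then $\eta$ is injective.
\end{lemma}
\begin{proof}
By tameness, $Y(G)$ injects into $\Ext^1(G,E\otimes K)$. This group injects into $H^1(U,\sEnd E\otimes K)$, because the local cohomology sheaves $\mathcal{H}^i_W(E)$ vanish for $i\leq1$. The trace of an element of $Y(G)$ lies in $H^1(X,K)=0$. So $Y(G)$ injects into $H^1(U,\sEnd_0E\otimes K)=H^1(P_U,T_\pi\otimes K)$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\Gamma\subset P_U$ be a horizontal disjoint union of admissible curves, and let $G'=\Ker(G\to\OO_\Gamma(1))$. Then
\[Y(G')\simeq\{y\in Y(G)\mid\eta(y)|_\Gamma=0\}.\]
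If $G$ is tame, then so is $G'$.
\end{lemma}
\begin{proof}
Put $L=\OO_\Gamma(1)$. By \eqref{eq:normal} and Lemma \ref{lem:num}(ii), we have $\Hom(G',L\otimes K)=0$. This gives the last claim, since $E/G'=E/G\oplus L$. It also gives
\[Y(G')=\Ker\big(\Ext^1(G',G\otimes K)\to\Ext^1(G',L\otimes K)\big).\]
For $i=1,2$, the group $\Ext^i(L,G\otimes K)$ is dual to $H^{3-i}(\Gamma,E^\vee\otimes L)=0$. Hence $\Ext^1(G',G\otimes K)=Y(G)$, and the map above is the composition
\[Y(G)\xrightarrow{\eta(-)|_\Gamma}H^1(\Gamma,T_\pi\otimes K)\to H^1(N_{\Gamma/P}\otimes K)\to\Ext^1(G',L\otimes K).\]
The second arrow is injective since $H^0(N_{\pi(\Gamma)/X}\otimes K)=0$. The third is injective by the local-to-global spectral sequence.
\end{proof}

\subsection{Detecting obstructions on curves}

\begin{lemma}\label{lem:detect}
A class $\xi\in H^1(P_U,T_\pi\otimes K)$ that vanishes on all admissible curves in $P_U$ is zero.
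\end{lemma}
\begin{proof}
View $\xi$ as a torsor. The bundle $T_\pi\otimes K$ has no sections on an admissible curve, so the torsor has exactly one section over each admissible curve in $P_U$.

Let $f_1,f_2$ be two such curves with $f_1(0)=f_2(0)$, and smooth their union over a smooth curve. The general fibre is admissible by Lemma \ref{lem:trees}, and lies in $P_U$. Since $H^0(T_\pi\otimes K)$ vanishes on the fibres, the groups $H^1(T_\pi\otimes K)$ form a vector bundle on the base. The section defined by $\xi$ vanishes generically, hence also on $f_1\cup f_2$. So the sections of the torsor over $f_1$ and $f_2$ agree at $0$.

Let $\mathcal{R}$ be the scheme of admissible maps $\PP^1\to P_U$. Evaluation at $0$ is a smooth morphism $\mathcal{R}\to P_U$, and it is surjective by Proposition \ref{prop:exist} and Lemma \ref{lem:num}(iii). By cohomology and base change, the unique sections over the curves form a section over $\mathcal{R}\times\PP^1$. We have just seen that its restriction to $\mathcal{R}\times\{0\}$ descends to $P_U$. So the torsor is trivial.
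\end{proof}

\begin{proposition}\label{prop:unobs}
Let $G$ be tame. Then the general $w$-modification of $G$ is tame for every word $w$. There is a word $w_0$ such that it is unobstructed whenever $w$ contains $w_0$. Moreover, a single $w_0$ works for all the members $G=E_s$.
\end{proposition}
\begin{proof}
A general $w$-modification is of the form considered in Lemma \ref{lem:kernel}, so it is tame. By Lemmas \ref{lem:inj} and \ref{lem:detect}, for each $y\neq0$ in $Y(G)$ there is an admissible $f$ with $f^*\eta(y)\neq0$. Since $Y(G)$ is finite-dimensional, there are $f_1,\dots,f_m$ such that $\bigoplus f_j^*\eta$ is injective. This is an open condition on the $f_j$. By Lemma \ref{lem:kernel}, we can take for $w_0$ the list of their types.

For $G=E_s$ the curves $f_j$ are free in $\PP(E_s)$, so they deform with $s$ and the same word works on a neighbourhood of $s$. Now cover $S$ by finitely many such neighbourhoods and concatenate the words.
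\end{proof}

\begin{definition}
For tame sheaves $G,G'$, possibly contained in different members, we write $G\sim G'$ if there are tame sheaves $G=G^0,G^1,\dots,G^l=G'$ such that any two consecutive ones lie in a common irreducible closed subset of $\MM$.
\end{definition}

\begin{corollary}\label{cor:sim}
Suppose that $G\sim G'$. For any word $w$, the general $w$-modifications $H$ of $G$ and $H'$ of $G'$ satisfy $H\sim H'$. There is a word $w_0$ such that, whenever $w$ contains $w_0$, the sheaves $H$ and $H'$ are unobstructed and lie on the same irreducible component of $\MM$.
\end{corollary}
\begin{proof}
Let $\ZZ_j$ be irreducible and contain $G^{j-1}$ and $G^j$. Let $H^j$ be the general $w$-modification of $G^j$. Then $H^{j-1}$ and $H^j$ are tame and lie in $\ZZ_jw$. If $w$ contains a suitable $w_0$, then all $H^j$ are unobstructed, so each of them lies on only one component.
\end{proof}

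\subsection{Smoothing the singularities}

\begin{proposition}\label{prop:smooth}
Let $\Gamma=C_1\sqcup\dots\sqcup C_m\subset P$ be a horizontal union of admissible curves, $m\geq 1$. Suppose that $E_{\Gamma\setminus C_j}$ is unobstructed for each $j$. Then $G=E_\Gamma$ deforms to a vector bundle if $r\geq3$, and to a reflexive sheaf if $r=2$.
\end{proposition}
\begin{proof}
Let $L=\OO_\Gamma(1)$, let $a:E\to L$ be the quotient map, and let $N$ be the normal bundle of $\pi(\Gamma)$ in $X$. Put $F=\Ker(E|_\Gamma\to L)$, so that $T_\pi|_\Gamma=F^\vee\otimes L$. The space $\Ext^2(L,E)=H^0(E\otimes L^{-1}\otimes\det N)$ contains the subspaces
\[B_j=H^0(C_j,F\otimes L^{-1}\otimes\det N)=H^1(C_j,T_\pi\otimes K)^\vee.\]
Composition with $a$ gives maps $\lambda_j:B_j\to\Ext^2(E,E)$, which are Serre dual to $y\mapsto\eta(y)|_{C_j}$. By the assumption and Lemma \ref{lem:kernel}, the map $\sum_{l\neq j}\lambda_l$ is surjective for each $j$. Hence $\Ker(\sum_l\lambda_l)$ surjects onto every $B_j$. The bundle $F\otimes L^{-1}\otimes\det N$ has rank $r-1$, and is globally generated by Lemma \ref{lem:num}(ii). So a general $b\in\Ker(\sum\lambda_l)$ has no zeros if $r\geq3$, and finitely many if $r=2$.

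Since $b$ maps to zero in $\Ext^2(E,E)$, it comes from a class $\beta\in\Ext^1(G,E)$. As $H^1(N_{\Gamma/P})=0$, the group $\Ext^1(G,L)$ injects into $H^0(\sExt^2(L,L))=H^0(\det N)$, where $\beta$ maps to $a(b)=0$. Thus $\beta$ lifts to $\Ext^1(G,G)$. The sheaf $G$ is unobstructed, so this lift is tangent to a deformation $G_t$ over a disc.

By \eqref{eq:local}, $G$ is locally the cokernel of $(y,-x,0,\dots,0):\OO\to\OO^{r+1}$, where $x,y$ are equations of the curve. In a presentation of $G_t$ that deforms this one, the first two entries cut out a smooth surface on which $x$ and $y$ are divisible by $t$. On this surface the remaining entries are $t(\pm b+O(t))$. So for small $t\neq0$, the sheaf $G_t$ is locally free if $b$ has no zeros. If $b$ has finitely many zeros, then $G_t$ has projective dimension $\leq1$ and finitely many singular points, and is therefore reflexive.
\end{proof}

\section{Constructions with combs}\label{sec:combs}

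\begin{situation}\label{sit:teeth}
Fix a member $E$. By Proposition \ref{prop:exist}, there is an open subscheme $\mathcal{A}$ of finite type in the scheme of $3$-admissible maps $\PP^1\to P$, such that evaluation at $0$ is a smooth surjection $\mathcal{A}\to P$. The points of $\mathcal{A}$ are called \emph{teeth}.

Choose a dense open $P^\circ\subset P$ over which the map from each component of $\mathcal{A}$ factors as a smooth surjection with irreducible fibres, followed by a finite \'etale cover. To find $P^\circ$, normalize $P$ in the function fields of the components.
\end{situation}

\subsection{Attaching teeth}
Let $h:D\to P$ be a stable map of genus $q\geq2$. A \emph{comb with handle $h$} is a stable map $h':D'\to P$ obtained by attaching teeth $f_1,\dots,f_m$ at distinct smooth points $p_1,\dots,p_m$ of $D$. Let $z_j$ be a local coordinate at $p_j$, and put $v_j=f_j'(0)$. The principal part $v_j/z_j$ defines a class $\kappa_j\in H^1(D,h^*T_P)$. We call the comb \emph{spanning} if any $m-1$ of these classes span $H^1(D,h^*T_P)$.

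This condition is open, and is preserved when further teeth are added. It can always be achieved. Indeed, if the classes chosen so far do not span, they are annihilated by a nonzero section $\sigma$ of $h^*\Omega_P\otimes\omega_D$. A general tooth at a point where $\sigma\neq0$ then enlarges the span. Once the classes span, we repeat the whole process at new points.

\begin{lemma}\label{lem:comb}
A spanning comb $h'$ is a smooth point of the stack of stable maps. For any set of nodes of $D$, there is a one-parameter deformation of $h'$ that keeps these nodes and smooths all other nodes of $D'$. The component through $h'$ has a general member with smooth domain, and surjects onto $\overline{M}_q$.
\end{lemma}
\begin{proof}
A versal deformation of $D'$ has base $\Delta\times\Delta'$. Here $\Delta$ is a versal base for $(D,p_1,\dots,p_m)$, and $\Delta'$ has coordinates $t_j$ that smooth the new nodes by $z_jw_j=t_j$. Near $h'$, the space of maps from the fibres to $P$ is the zero locus of a holomorphic map
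\[\Delta\times\Delta'\times H^0(h'^*T_P)\to H^1(D',h'^*T_P)=H^1(D,h^*T_P).\]
Its derivative in the direction $t_j$ is $\pm\kappa_j$. Indeed, in local coordinates on $P$ centred at $h(p_j)$, the map extends over the smoothed node as $h(z_j)+f_j(w_j)$, which is $h(z_j)+t_jv_j/z_j$ to first order.

Since the $\kappa_j$ span, the zero locus is smooth over $\Delta$. Since each $\kappa_j$ is a combination of the others, each $dt_j$ is nonzero on the fibres over $\Delta$. So every small deformation of $D$ occurs as the domain of a map near $h'$ with all $t_j\neq0$. The claims follow, the last one by properness of the stack of stable maps.
\end{proof}

Now let $\Gamma\subset P$ be a smooth connected horizontal curve of genus $q\geq2$ that meets $P^\circ$. A \emph{$\Gamma$-comb} is a comb with handle $\Gamma$ that is an embedded horizontal curve. By Lemma \ref{lem:num}(iii), attaching general teeth at new points of $\Gamma$ turns a $\Gamma$-comb into a $\Gamma$-comb. The next lemma moves teeth from an arbitrary stable map back to $\Gamma$.

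\begin{lemma}\label{lem:transport}
Let $\KK$ be a component of the stack of stable maps whose general member has smooth domain. Suppose that $\KK$ contains a $\Gamma$-comb $\Gamma^1$ and a map $h$. Let $h'$ be a spanning comb with handle $h$. Then the component through $h'$ contains a $\Gamma$-comb obtained from $\Gamma^1$ by adding teeth.
\end{lemma}
\begin{proof}
Let $m$ be the number of teeth of $h'$. Let $B$ parametrize maps in $\KK$ together with $m$ distinct smooth points of the domain. It is irreducible, and has an evaluation map $B\to P^m$. Let $Z$ be an irreducible component of $B\times_{P^m}\mathcal{A}^m$ containing the point that defines $h'$. Since $h'$ is a smooth point, all combs parametrized by $Z$ lie in the component through $h'$.

By flatness, $Z$ dominates $B$. Let $B^\circ\subset B$ be the preimage of $(P^\circ)^m$. Over $B^\circ$, the component $Z$ is the full preimage of an irreducible component of a finite \'etale cover of $B^\circ$. So over every point of $B^\circ$, it contains a whole component of the fibre of $\mathcal{A}^m\to P^m$. Apply this to $\Gamma^1$ with $m$ new points of $\Gamma\cap P^\circ$, and take general teeth in that component.
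\end{proof}

\subsection{Reduction to a rational curve}

\begin{proposition}\label{prop:dissolve}
There are a $\Gamma$-comb $\Gamma^+$ and a horizontal admissible rational curve $C\subset P$ such that $E_{\Gamma^+}$ is tame and $E_{\Gamma^+}\sim E_C$.
\end{proposition}
\begin{proof}
\emph{Step 1: a tame comb.} Choose a spanning $\Gamma$-comb $\Gamma^1$ with the following property: no nonzero section of $N_{\Gamma/P}\otimes K$ is proportional to the image of $v_j$ at $p_j$ for all $j$. This is possible, since a general tooth at a point where a given section is nonzero excludes that section.

Then $E_{\Gamma^+}$ is tame for every $\Gamma$-comb $\Gamma^+\supset\Gamma^1$. To see this, recall that the normal bundle of a nodal curve, restricted to a smooth component, consists of the normal vector fields with at most simple poles at the nodes in the direction of the other branch \cite[\S 2]{GHS}. By Lemma \ref{lem:num}(ii), a section of $N_{\Gamma^+/P}\otimes K$ vanishes on every tooth. Its restriction to $\Gamma$ is then a section of $N_{\Gamma/P}\otimes K$ that is proportional to $v_j$ at each $p_j$, so it is zero.

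\emph{Step 2: degeneration to a nodal rational curve.} By Lemma \ref{lem:comb}, the component through $\Gamma^1$ contains a map $h:D\to P$ such that all components of $D$ are rational. Attach many teeth to $h$ to form a spanning comb. Deform this comb, keeping exactly the $q$ nodes of $D$ that lie outside a spanning tree of its dual graph. We obtain a map from an irreducible rational curve with $q$ nodes. Separating these nodes throughout the deformation gives a smoothing as in Lemma \ref{lem:trees}. So the normalization of the new map is $1$-positive.

Now repeat the procedure with the new map as the handle. Its normalization is free, so both parts of Lemma \ref{lem:trees} apply. We obtain a map $h_1:D_1\to P$ from an irreducible $q$-nodal rational curve whose normalization is $n$-admissible, with $n=3q+2$. By two applications of Lemma \ref{lem:transport}, $h_1$ lies on a component $\KK$ that also contains a $\Gamma$-comb $\Gamma^+\supset\Gamma^1$.

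Since $H^1(D_1,h_1^*T_P)=0$, the map $h_1$ is a smooth point. Its normalization can be deformed arbitrarily on subschemes of length $2q+2$. So, as in Lemma \ref{lem:num}(iii), we may assume that $\pi h_1$ is an embedding. Let $\ZZ\subset\MM$ be the closure of the set of sheaves $E_{\Gamma'}$, where $\Gamma'$ runs through the open set of horizontal curves in $\KK$. It is irreducible and contains $E_{\Gamma^+}$.

\emph{Step 3: separating the branches.} Let $\nu:\PP^1\to X$ be the normalization of $\pi h_1$, let $x_j,y_j$ be the preimages of the $j$-th node, and put $d=\deg h_1^*\OO(1)$. Trivialize $\OO(d)$ at these points. For $t\in\mathbb{C}$, let $Q_t\subset\nu_*\OO(d)$ be the subsheaf of sections $\sigma$ with $\sigma(x_j)=t\sigma(y_j)$ for all $j$. This is a flat family. For $t\neq0$, the sheaf $Q_t$ is a line bundle of degree $d$ on $D_1$, while $Q_0=\nu_*\OO(d-q)$.

Choose a nowhere vanishing section of $\nu^*E^\vee(d-q)$ whose values at $x_j$ and $y_j$ are not proportional, for each $j$. It defines an $(n-q)$-admissible lift $f$ of $(\nu,d-q)$, and a surjection $a_0:E\to Q_0$. Put $G=\Ker a_0$.

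We claim that $G\in\ZZ$. Since $H^1(E^\vee\otimes Q_0)=0$, the map $a_0$ extends to surjections $a_t:E\to Q_t$ for small $t$. For $t\neq0$, these are lifts of the embedded curve $D_1\subset X$ to $P$ of degree $d$. All such lifts form an irreducible family, because $\operatorname{Pic}^d(D_1)$ is irreducible and $H^1(E^\vee\otimes Q)=0$ for every $Q$ in it. This family contains the smooth point $h_1$, so it lies in $\KK$. Hence $\Ker a_t\in\ZZ$ for $t\neq0$, and the claim follows.

Next, $G$ is tame. Near a node it is isomorphic to $I_1\oplus I_2\oplus\OO^{r-2}$, where $I_1,I_2$ are the ideals of the two branches. The sheaf $\sHom(I_2,\OO/I_1)$ consists of the functions on the first branch with at most a simple pole at the node. Comparing with \eqref{eq:normal}, we get an inclusion
\[\sHom(G,Q_0)\subset\nu_*\Big(N_f\big(\textstyle\sum_j(x_j+y_j)\big)\Big).\]
The degrees of $N_f\otimes K$ are at most $-(n-q)=-2q-2$. So $\Hom(G,Q_0\otimes K)=0$.

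Finally, deform $f$ to maps $f_t$ such that $\pi f_t$ is an embedding for $t\neq0$. The surjections $E\to(\pi f_t)_*f_t^*\OO(1)$ form a flat family. It exhibits $G$ as a limit of tame sheaves $E_C$, with $C$ horizontal and admissible. Thus $E_{\Gamma^+}\sim G\sim E_C$.
\end{proof}

\section{Comparison of components}\label{sec:comp}

\subsection{A common irreducible family}

\begin{construction}\label{con:steiner}
Let $A$ be a line bundle on $X$, and put $V=H^0(X,\Lambda\otimes A^r)^{\oplus(r+1)}$. Let $V^\circ\subset V$ be the open set of those $\varphi$ whose zero locus has codimension $\geq2$. For $\varphi\in V^\circ$, define a torsion-free sheaf $G_\varphi$ by
\[0\to\Lambda^{-1}\otimes A^{-r-1}\xrightarrow{\varphi}(A^{-1})^{\oplus(r+1)}\to G_\varphi\to0.\]
Let $\ZZ_A\subset\MM$ be the closure of this family. It is irreducible, and depends only on $r$, $\Lambda$ and $A$.

Given finitely many members $E$, take $A$ so ample that $\Lambda\otimes A^r$ is globally generated, and that for each of them $\OO_P(1)\otimes\pi^*A$ is very ample and $\omega_P\otimes(\OO_P(1)\otimes\pi^*A)^{r+1}$ is ample. Let $\Gamma\subset P$ be the zero locus of $r+1$ general sections of $\OO_P(1)\otimes\pi^*A$. As $\dim P=r+2$, this is a smooth connected curve of genus $\geq2$ that meets $P^\circ$. It meets each fibre of $\pi$ in a linear subspace, which must be empty or a reduced point. So $\Gamma$ is horizontal. Pushing forward the Koszul resolution of $\OO_\Gamma(1)$ gives an exact sequence
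\[0\to\Lambda^{-1}\otimes A^{-r-1}\xrightarrow{\varphi_0}(A^{-1})^{\oplus(r+1)}\to E\to\OO_\Gamma(1)\to0.\]
Hence $E_\Gamma=G_{\varphi_0}\in\ZZ_A$.
\end{construction}

The sheaf $E_\Gamma$ need not be tame, so we have to attach teeth. These meet the singular locus of $E_\Gamma$. We show that they follow its deformations nonetheless.

\begin{lemma}\label{lem:teeth}
Let $\Gamma^+$ be a $\Gamma$-comb whose teeth have types $(R_j,d_j)$, and let $w$ be the word formed by the types $(R_j,d_j-1)$. Then $E_{\Gamma^+}\in\ZZ_Aw$.
\end{lemma}
\begin{proof}
First consider a single tooth. Let it lift $(g_0,d)$, with $g_0\in R$, and put $p=g_0(0)$. Choose local equations $x,y$ of $\pi(\Gamma)$ at $p$ such that $x$ is a local parameter on the tooth. By \eqref{eq:local}, $E_\Gamma$ has generators $u=xe_0$, $v=ye_0$, $e_1,\dots,e_{r-1}$. Both this presentation and $\varphi_0$ are minimal at $p$, so in suitable local bases $\varphi_0=yu-xv$. The image of $E_\Gamma\to g_{0*}\OO(d)$ consists of the sections vanishing at $0$, and is generated near $p$ by the image of $u$. We get a surjection $\alpha_0:E_\Gamma\to g_{0*}\OO(d-1)$ with $\alpha_0(u)\neq0$ at $0$.

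For $(\varphi,g)\in V^\circ\times R$, consider the linear map
\[\Phi_{\varphi,g}:H^0\big(g^*A(d-1)\big)^{\oplus(r+1)}\to H^0\big(g^*(\Lambda\otimes A^{r+1})(d-1)\big),\qquad\alpha\mapsto\alpha\cdot g^*\varphi.\]
Its kernel is $\Hom(G_\varphi,g_*\OO(d-1))$. If it is surjective, then $G_\varphi$ is locally free along $g$ and $H^1(g^*G_\varphi^\vee(d-1))=0$. Let $I$ be the scheme of triples $(\varphi,g,\alpha)$ with $\Phi_{\varphi,g}(\alpha)=0$, and let $o=(\varphi_0,g_0,\alpha_0)$. We claim:
\begin{enumerate}[label=(\alph*)]
\item the projection $I\to V^\circ$ is smooth at $o$;
\item $\Phi_{\varphi,g}$ is surjective on a dense open subset of a neighbourhood of $o$ in $I$.
\end{enumerate}

Write $\Phi_0=\Phi_{\varphi_0,g_0}$. The section $g_0^*\varphi_0$ has a simple zero at $0$ and no other zeros. The kernel of the sheaf map underlying $\Phi_0$ is a subbundle of rank $r$. It contains $g_0^*E^\vee(d-1)$, so it is ample. Therefore the image of $\Phi_0$ consists of all sections vanishing at $0$, and the values $\alpha(0)$, for $\alpha\in\Ker\Phi_0$, form a space of dimension $r$.

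Move $g_0$ in the direction of $\zeta\in H^0(g_0^*T_X)$. The value of $\alpha\cdot g^*\varphi_0$ at $0$ changes to first order by $(\alpha_0(u)\,dy-\alpha_0(v)\,dx)(\zeta(0))$. This is nonzero for a suitable $\zeta$, since $g_0$ is free. So the equations of $I$ have surjective differential in $(g,\alpha)$, which proves (a).

For (b), choose $\psi\in V$ such that the linear form $\ell(\alpha)=\alpha(0)\cdot\psi(p)$ is nonzero on $\Ker\Phi_0$ but vanishes on $\alpha_0$. This is possible because $r\geq2$ and $\Lambda\otimes A^r$ is globally generated. The form $\ell$ is the derivative of $\Phi_{\varphi_0+t\psi,g_0}$ at $t=0$, viewed as a map $\Ker\Phi_0\to\operatorname{Coker}\Phi_0$. So $\Phi_{\varphi_0+t\psi,g_0}$ is surjective for small $t\neq0$, and its kernel tends to $\Ker\ell\ni\alpha_0$. Thus $o$ is a limit of points of $I$ at which $\Phi$ is surjective. Since $I$ is smooth at $o$, we get (b).

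Now form the fibre product over $V^\circ$ of the schemes $I$ for all the teeth. By (a), near the base point it is smooth over each factor. By (b), the maps $\Phi$ are then all surjective on a dense open subset of a neighbourhood. Near the base point the $g_j$ are disjoint embeddings, and the maps $G_\varphi\to\bigoplus g_{j*}\OO(d_j-1)$ are surjective. Their kernels form a flat family, whose general member is a $w$-modification of some $G_\varphi$. The kernel at the base point is $E_{\Gamma^+}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $S_1,\dots,S_k$ be the irreducible components of $S$. Let $\ZZ_i\subset\MM$ be the closure of the image of $S_i$, and choose a member $E_i$ over $S_i$. Apply Construction \ref{con:steiner} to $E_1,\dots,E_k$ with one line bundle $A$, to get curves $\Gamma_i\subset\PP(E_i)$. Proposition \ref{prop:dissolve} and Lemma \ref{lem:teeth} give combs $\Gamma_i^+$, admissible rational curves $C_i$ and words $w_i$ such that
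\[(E_i)_{C_i}\sim(E_i)_{\Gamma_i^+}\in\ZZ_Aw_i.\]
Let $w_i'$ be the concatenation of the $w_j$ with $j\neq i$. By Lemma \ref{lem:words}, the general $w_i'$-modifications of the sheaves $(E_i)_{\Gamma_i^+}$ all lie in the irreducible set $\ZZ_A(w_1\cdots w_k)$. They are tame, so they are equivalent to each other. Let $G_i$ be the general $w_i'$-modification of $(E_i)_{C_i}$. By Corollary \ref{cor:sim},
\[G_1\sim G_2\sim\dots\sim G_k.\]
Note that $G_i$ is a $u_i$-modification of $E_i$, where $u_i$ consists of $w_i'$ and the type of $C_i$.

Choose a word $w_0$ that works in Corollary \ref{cor:sim} for these equivalences, and in Proposition \ref{prop:unobs} for all members. Put $w=w_0w_0$. The general $w$-modifications of the $G_i$ are unobstructed and lie on one component $\mathcal{N}$ of $\MM$. The irreducible set $\ZZ_i(u_iw)$ contains the $i$-th of them, so $\ZZ_i(u_iw)\subset\mathcal{N}$.

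For $s\in S_i$, let $G_s\in\mathcal{N}$ be the general $u_iw$-modification of $E=E_s$. It is a free modification, and it is unobstructed by the choice of $w_0$. The group $\Ext^3(G_s,G_s)$ is dual to
\[\Hom(G_s,G_s\otimes K)\subset H^0(X,\sEnd E\otimes K)=H^0(X,K)\oplus H^0(P,T_\pi\otimes K).\]
This vanishes because $T_\pi\otimes K$ is negative on admissible curves, and these cover $P$. This proves (i).

If any one curve is omitted from the modification, the remaining word still contains $w_0$, so the resulting sheaf is unobstructed. Hence Proposition \ref{prop:smooth} applies to $G_s$. Local freeness and reflexivity are open conditions, and $\mathcal{N}$ is the only component through $G_s$. This proves (ii). \qed

\end{document}
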